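\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Optimal additive spanners of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A spanning subgraph is a \(k\)-additive spanner if no distance in it exceeds the original distance by more than \(k\). In 1996, Erd\H{o}s, Hamburger, Pippert, and Weakley \cite{ehpw} found a \(2\)-additive spanner of the hypercube \(Q_n\) with \(O(2^n\sqrt n)\) edges, and Balogh and Kostochka \cite{bk} later showed that \(\Omega(2^n\ln n)\) edges are needed. We close this gap by constructing one with \(O(2^n\ln n)\) edges. We also show that \((1+o(1))2^n\) edges suffice exactly when the permitted error is at least \(6\), and that the least possible maximum degree of a \(2k\)-additive spanner of \(Q_n\) is \((1+o(1))n/(k\ln n)\), where previously the order of magnitude was unknown. Our first result extends to the Cartesian powers of any fixed connected graph.
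\end{abstract}

\section{Introduction}

Let \(\Gamma\) be a connected graph. A spanning subgraph \(G\) of \(\Gamma\) is a \emph{\(k\)-additive spanner}, or \emph{\(k\)-detour subgraph}, if
\[d_G(x,y)\leq d_\Gamma(x,y)+k\]
for all vertices \(x,y\). Spanners model networks in which most links have been discarded without delaying any message by much. One of the first graphs for which they were studied \cite{ls,pu} is the \emph{hypercube} \(Q_n\), the graph on \(\{0,1\}^n\) in which two strings are adjacent when their Hamming distance is one. As \(Q_n\) is bipartite, only even errors are of interest.

Write \(f_k(n)\) for the least number of edges in a \(k\)-additive spanner of \(Q_n\). The problem of estimating \(f_2(n)\) goes back to Erd\H{o}s, Hamburger, Pippert, and Weakley \cite{ehpw}, who proved that \(f_2(n)=O(2^n\sqrt n)\). Balogh and Kostochka \cite{bk} confirmed a conjecture of theirs by proving that \(f_2(n)=\Omega(2^n\ln n)\). To our knowledge neither bound has been improved in order since, and the gap is listed as an open problem by Nenadov, Sawhney, Sudakov, and Wagner \cite{nssw}. Our main theorem shows that the lower bound has the correct order.

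\begin{theorem}\label{thm:two}
For sufficiently large \(n\), there is a \(2\)-additive spanner of \(Q_n\) with at most \(18\cdot 2^n\ln n\) edges. Hence \(f_2(n)=\Theta(2^n\ln n)\).
\end{theorem}

With a larger error, the logarithm disappears. Arizumi, Hamburger, and Kostochka \cite{ahk} showed that \(f_k(n)\leq(1+2^{3-k/2}+o(1))2^n\) for each fixed even \(k\geq4\). Every spanner is connected, so it has at least \(2^n-1\) edges. We determine when this trivial bound is asymptotically attained.

\begin{theorem}\label{thm:foursix}
We have \(f_k(n)=(1+o(1))2^n\) for every \(k\geq6\), whereas \(f_4(n)\geq(1+10^{-9})2^n\) for sufficiently large \(n\).
\end{theorem}

Next we consider the least possible maximum degree \(\Delta_k(n)\) of a \(k\)-additive spanner of \(Q_n\). Arizumi, Hamburger, and Kostochka \cite{ahk} proved that, for \(k\geq1\) and \(n\geq21\),
\[e^{-4k}\frac{n}{\ln n}\leq\Delta_{2k}(n)\leq20\frac{n\ln\ln n}{\ln n}.\]
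For large \(n\), Nenadov, Sawhney, Sudakov, and Wagner \cite{nssw} reduced the upper bound to \(10^{4k}n\ln^{(k+1)}n/\ln n\), where \(\ln^{(k+1)}\) is the \((k+1)\)-fold iterated logarithm. We improve both bounds so that they agree asymptotically.

\begin{theorem}\label{thm:degree}
For each fixed \(k\geq1\), and more generally whenever \(1\leq k\leq n^{o(1)}\),
\[\Delta_{2k}(n)=(1+o(1))\frac{n}{k\ln n}.\]
\end{theorem}

Our last result concerns the \emph{Cartesian power} \(H^n\). Its vertices are the \(n\)-tuples of vertices of \(H\), and an edge moves one coordinate along an edge of \(H\). Thus \(Q_n=K_2^n\).

\begin{theorem}\label{thm:powers}
Let \(H\) be a fixed connected graph with \(q\geq2\) vertices. The least number of edges in a \(2\)-additive spanner of \(H^n\) is \(\Theta(q^n\ln n)\).
\end{theorem}

Our starting point is Randall Shaw's construction of completely independent spanning trees \cite{shaw}. He splits the cube into rows and columns, labels the columns by Hamming syndromes so that every label is within one step of every vertex, lets the label decide what a column contains, and joins columns in a few `junction' rows. Perfect codes have been used for spanners before: in particular, the construction in \cite{nssw}, which develops that of \cite{ahk}, lets a coset of a Hamming code select the directions available at a vertex. Our main new ingredients are a hierarchy of junctions shared between labellings of many different sizes, and the use of labels to select lifts of small random graphs. We analyse these random graphs by a second moment count of geodesics, of the kind used by Fill and Pemantle \cite{fp} for oriented percolation on the cube. The lower bound in Theorem \ref{thm:degree} sharpens the counting argument of \cite{ahk}, and that in Theorem \ref{thm:powers} extends the theorem of \cite{bk}.

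For the variant in which only adjacent pairs of vertices are constrained, see Hamburger, Kostochka, and Sidorenko \cite{hks}.

\section{Overview}

Before giving the proofs, we fix notation and explain how the constructions work.

We identify the vertices of \(Q_n\) with \(\mathbb F_2^n\), and say that the edge \(\{x,x+e_i\}\) has \emph{direction} \(i\). We write \(d(x,y)\) for distance in the host graph, and call a path of this length from \(x\) to \(y\) a \emph{geodesic}. The \emph{density} \(\mu(A)\) of a set \(A\) is the proportion of all vertices that lie in it. In a product \(Q_m\times Q_{n-m}\), the sets \(Q_m\times\{w\}\) are \emph{rows} and the sets \(\{u\}\times Q_{n-m}\) are \emph{columns}.

All our constructions rest on the syndrome labelling used in \cite{shaw}, which we need in the following standard form.

\begin{lemma}\label{lem:label}
For each \(m\geq0\), there is a labelling \(\ell:Q_m\to F\), with \(|F|>(m+1)/2\), such that every label appears within distance one of every vertex. In particular, \(Q_m\) has a dominating set of density less than \(2/(m+1)\).
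\end{lemma}
\begin{proof}
Take \(F=\mathbb F_2^r\), where \(r=\lfloor\log_2(m+1)\rfloor\). Choose \(\alpha_1,\dots,\alpha_m\in F\) to include every non-zero element, and put \(\ell(u)=\sum_iu_i\alpha_i\). Then \(\ell(u+e_i)=\ell(u)+\alpha_i\), so every label other than \(\ell(u)\) appears on a neighbour of \(u\). A smallest label class is the required dominating set.
\end{proof}

Suppose that \(x\) and \(y\) agree on a block of \(b\) coordinates. By changing at most one coordinate of that block, the same one in both vertices, we can move them into a set of density \(O(1/b)\). In such a set we can afford to keep all edges in \(O(b)\) directions. This uses up the permitted error of two, and if \(b\) is much smaller than \(n\), then most directions are still unavailable.

We therefore use \(O(\ln n)\) blocks, each about \(3/2\) times as large as the previous one, and apply the labelling to the \emph{last} block on which \(x\) and \(y\) agree. They differ on each later block, so we can give that block odd weight without leaving a geodesic. Each such parity condition halves the density of the set we are in, which more than pays for the edges of the next block. The route thus climbs to a set of density \(O(1/n)\), where we can afford every direction, and then descends again. Each block contributes \(O(2^n)\) edges. We carry this out in Section \ref{sec:two}.

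In Section \ref{sec:longer}, we place this spanner in the columns of a single label, and use the top of its hierarchy as a set of junction rows. This gives error six with \((1+o(1))2^n\) edges. We then show that error four does not allow so few edges.

In Section \ref{sec:degree}, we use all the labels at once. An error of \(2k\) lets a route choose among about \(n^k\) kinds of column. We show that about \(e^s\) graphs of maximum degree about \(n/s\) can between them supply a geodesic for every pair of vertices, and take \(s\) close to \(k\ln n\). Section \ref{sec:powers} treats Cartesian powers.

\section{A sparse \(2\)-additive spanner of \(Q_n\)}\label{sec:two}

We prove a slightly stronger statement than Theorem \ref{thm:two}, for use in the next section.

\begin{theorem}\label{thm:hub}
For each \(n\geq1\), there are a spanning subgraph \(G\) of \(Q_n\) with at most \((7\log_{3/2}n+73)2^n\) edges, and a set \(Z\) of density at most \(24/n\), with the following property. Any two vertices \(x,y\), possibly equal, are joined in \(G\) by a walk of length at most \(d(x,y)+2\) that visits \(Z\).
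\end{theorem}

Since \(7/\ln(3/2)<18\), this gives the upper bound in Theorem \ref{thm:two}. The lower bound is the result of \cite{bk} quoted above, and also follows from Claim \ref{clm:powerlower}.

\subsection{The blocks}

Let \(s\) be the least integer with \(n(2/3)^s<1\), and put \(a_j=n(2/3)^{s-j}\) for \(0\leq j\leq s\). Then \(s\leq\log_{3/2}n+1\) and \(2/3\leq a_0<1\). We partition \([n]\) into the blocks
\[B_j=\{i\in[n]:a_{j-1}<i\leq a_j\},\qquad 1\leq j\leq s,\]
some of which may be empty. As \(a_j-a_{j-1}=a_j/3=a_{j-1}/2\), we have
\[a_j/3-1<|B_j|<a_{j-1}/2+1.\]
Write \(x^{(j)}\) for the restriction of a vertex \(x\) to \(B_j\).

In the cube \(\{0,1\}^{B_j}\), we choose two sets. The first is a dominating set \(C_j\) of density less than \(6/a_j\), given by Lemma \ref{lem:label}. The second is the set \(P_j\) of vertices of odd weight, which has density at most \(1/2\) and contains an end of every edge.

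For each point of \(\{0,1\}^{B_j}\), fix a point of \(C_j\) equal or adjacent to it. Let \(h_j(x)\) be the vertex obtained from \(x\) by replacing \(x^{(j)}\) with its chosen point, and let \(h_0(x)=x\).

\subsection{The junctions}

Set \(Z_0=V(Q_n)\), and for \(1\leq j\leq s\) define
\[Z_j=\left\{x:x^{(j)}\in C_j\right\}\cup\left\{x\in Z_{j-1}:x^{(j)}\in P_j\right\}.\]
Membership of \(Z_j\) depends only on the first \(j\) blocks. Our set \(Z\) will be \(Z_s\).

\begin{claim}\label{clm:density}
For each \(j\), we have \(\mu(Z_j)\leq24/a_j\).
\end{claim}
\begin{proof}
This holds for \(j=0\), since \(a_0<1\). For \(j\geq1\), the conditions \(x\in Z_{j-1}\) and \(x^{(j)}\in P_j\) involve disjoint sets of coordinates. So by induction,
\[\mu(Z_j)\leq\frac6{a_j}+\frac12\cdot\frac{24}{a_{j-1}}=\frac6{a_j}+\frac{18}{a_j}=\frac{24}{a_j}.\qedhere\]
\end{proof}

Let \(G\) consist of the following edges of \(Q_n\):
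\begin{enumerate}
\item[(a)] for each \(j\), the edges \(\{x,h_j(x)\}\) with \(h_j(x)\neq x\);
\item[(b)] for each \(j\), the edges with direction in \(B_j\) and both ends in \(Z_{j-1}\);
\item[(c)] the edges with both ends in \(Z_s\).
\end{enumerate}
There are at most \(s2^n\) edges of type (a). By Claim \ref{clm:density}, there are at most \(12\cdot2^n\) of type (c), and the number of type (b) is at most
\[\sum_{j=1}^s\frac12\left(\frac{a_{j-1}}2+1\right)\frac{24}{a_{j-1}}\,2^n=\sum_{j=1}^s\left(6+\frac{12}{a_{j-1}}\right)2^n\leq(6s+54)2^n.\]
The total is at most \((7s+66)2^n\), which is within the required bound.

\subsection{The routes}

\begin{claim}\label{clm:route}
Any two vertices \(x,y\) are joined in \(G\) by a walk of length at most \(d(x,y)+2\) that visits \(Z_s\).
\end{claim}
\begin{proof}
Let \(t\) be the largest index with \(x^{(t)}=y^{(t)}\), taking \(t=0\) if there is none. Put \(x'=h_t(x)\) and \(y'=h_t(y)\). If \(t\geq1\), these vertices still agree on \(B_t\), so in either case \(d(x',y')=d(x,y)\). Using edges of type (a), it is enough to find a geodesic from \(x'\) to \(y'\) that lies in \(G\) and visits \(Z_s\).

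For each \(j>t\), a geodesic from \(x^{(j)}\) to \(y^{(j)}\) has at least one edge, and so contains some \(v_j\in P_j\). Starting from \(x'\), we make the following moves, each along a geodesic within one block.
\begin{enumerate}
\item For \(j=t+1,\dots,s\) in increasing order, move block \(j\) from \(x^{(j)}\) to \(v_j\).
\item For each \(j<t\), move block \(j\) from \(x^{(j)}\) to \(y^{(j)}\).
\item For \(j=s,\dots,t+1\) in decreasing order, move block \(j\) from \(v_j\) to \(y^{(j)}\).
\end{enumerate}
Distances add over the blocks, so this is a geodesic from \(x'\) to \(y'\).

Every vertex on it belongs to \(Z_t\): either \(t=0\), or block \(t\) stays in \(C_t\) throughout. By induction on \(j\geq t\), the current vertex therefore belongs to \(Z_j\) whenever its blocks \(t+1,\dots,j\) equal \(v_{t+1},\dots,v_j\). So while we move block \(j\) in the first or third stage, we are in \(Z_{j-1}\), and use edges of type (b). From the end of the first stage to the start of the third we are in \(Z_s\), and use edges of type (c).
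\end{proof}

This completes the proof of Theorem \ref{thm:hub}.

\section{Allowing longer detours}\label{sec:longer}

The two subsections below prove the two assertions of Theorem \ref{thm:foursix}.

\subsection{Error six}

Let \(m=\lceil\sqrt{n\ln n}\rceil\), and write \(Q_n=Q_m\times Q_{n-m}\). Take a dominating set \(C\) of \(Q_m\) of density less than \(2/m\), and for each \(u\in Q_m\) fix \(h(u)\in C\) equal or adjacent to \(u\). Let \(G\) and \(Z\) be given by Theorem \ref{thm:hub} for \(Q_{n-m}\). We keep
\begin{itemize}
\item the edge from \((u,w)\) to \((h(u),w)\), whenever \(h(u)\neq u\);
\item a copy of \(G\) in each column \(\{u\}\times Q_{n-m}\) with \(u\in C\);
\item every edge of each junction row \(Q_m\times\{z\}\), where \(z\in Z\).
\end{itemize}
The number of edges kept is at most
\[\left(1+O\left(\frac{\ln n}m\right)+O\left(\frac mn\right)\right)2^n=\left(1+O\left(\sqrt{\frac{\ln n}n}\right)\right)2^n.\]

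To travel from \((u,w)\) to \((u',w')\), take a walk in \(G\) from \(w\) to \(w'\), of length at most \(d(w,w')+2\), through some \(z\in Z\). Step into column \(h(u)\) and follow this walk as far as \(z\). Then cross the junction row to column \(h(u')\), finish the walk there, and step to \((u',w')\). The total length is at most
\[1+(d(w,w')+2)+(d(u,u')+2)+1.\]
We therefore have a \(6\)-additive spanner, and so \(f_k(n)=(1+o(1))2^n\) for all \(k\geq6\).

\subsection{Error four}

Put \(\delta=1/100\), let \(n\) be large, and suppose that \(G\) is a \(4\)-additive spanner of \(Q_n\) with fewer than \((1+10^{-9})2^n\) edges. The binary cycle space of \(G\) then has dimension at most \(\delta^42^n\). We first show that most vertices have only one way out.

\begin{claim}\label{clm:exits}
There are non-empty sets \(I(v)\subseteq[n]\), one for each vertex \(v\), such that:
\begin{enumerate}
\item if \(d(v,y)\geq3\), then every path in \(G\) from \(v\) to \(y\) starts in a direction from \(I(v)\);
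\item the set \(D=\{v:|I(v)|\geq2\}\) satisfies \(\sum_{v\in D}|I(v)|\leq80\delta^42^n\).
\end{enumerate}
\end{claim}
\begin{proof}
Replace each edge of \(Q_n\) by a shortest path in \(G\) between its ends. This path has at most five edges, and edges of \(G\) are unchanged, so we obtain a linear map from the cycle space of \(Q_n\) onto that of \(G\). The former is spanned by \(4\)-cycles, so the latter has a basis whose members have at most \(20\) edges each. Every edge on a cycle of \(G\) lies in some member of this basis. Hence at most \(20\delta^42^n\) edges of \(G\) are not bridges.

Now let \(ab\) be a bridge, whose removal leaves components \(A\ni a\) and \(B\ni b\) with \(|A|\leq|B|\). The ends of any edge of \(Q_n\) between \(A\) and \(B\) are joined by a path of length at most five through \(ab\), so there are \(O(n^5)\) such edges. By the edge-isoperimetric inequality in the cube, there are at least \(|A|\) of them. Thus \(|A|<2^{n-3}\), and we orient the bridge from \(a\) to \(b\).

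Every \(x\in A\) has \(d(x,b)\leq2\). Indeed, if \(x\) differed from \(b\) in three coordinates, then some \(y\in B\) would agree with \(x\) in those three, and we would have
\[d_G(x,y)\geq d(x,b)+d(b,y)\geq d(x,y)+6.\]

Let \(I(v)\) consist of the directions of all edges of \(G\) at \(v\), apart from bridges oriented towards \(v\). A path that leaves \(v\) by such a bridge stays on its smaller side, and so ends within distance two of \(v\). This proves the first property, and shows that \(I(v)\) is non-empty. At most one bridge is oriented away from \(v\), as the larger sides of two such bridges would be disjoint. So for \(v\in D\), at least half the directions in \(I(v)\) come from edges that are not bridges. The second property follows.
\end{proof}

In particular, \(\mu(D)\leq40\delta^4\). For \(v\notin D\), write \(I(v)=\{i(v)\}\) and \(v^+=v+e_{i(v)}\).

Given a pair \(x,y\), let \(S\) be the set of coordinates in which they differ, and call a step \emph{wasted} if its direction is outside \(S\). A shortest path from \(x\) to \(y\) in \(G\) has at most four wasted steps. It uses each direction outside \(S\) an even number of times, and so uses at most two such directions.

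We apply this to random pairs. For \(0<p\leq1/2\), choose \(x\) uniformly, and obtain \(y\) by flipping each coordinate independently with probability \(p\). Then \(S\) is independent of \(x\), and also independent of \(y\). Changing one coordinate of \(x\) or \(y\) multiplies the probability of the pair by at least \(p\). Write \(N_p(A,B)=\mathbb P(x\in A,\ y\in B)\), which is symmetric in \(A\) and \(B\). The usual Fourier expansion
\[N_p(A,A)=\sum_{T\subseteq[n]}(1-2p)^{|T|}\,\widehat{1_A}(T)^2\]
shows that \(N_p(A,A)\) is non-increasing in \(p\), and is at least \(\mu(A)^2\).

\begin{claim}
The set \(Y=\{x\notin D:x^+\notin D\}\) satisfies \(\mu(Y)^2\leq7\delta\).
\end{claim}
\begin{proof}
Take \(p=\delta\). For \(x\in Y\), let \(J(x)\) consist of \(i(x)\) and \(i(x^+)\), together with \(i(x^{++})\) if \(x^{++}\notin D\). Call a pair in \(Y\times Y\) \emph{good} if \(|S|\geq6\) and \(S\) avoids \(J(x)\cup J(y)\). The other pairs in \(Y\times Y\) have total probability at most \(6\delta+o(1)\).

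By Claim \ref{clm:exits}, a shortest path between a good pair begins \(x,x^+,x^{++}\) and ends \(y^{++},y^+,y\). These four steps are wasted. Hence \(x^{++}\in D\), as otherwise the third step would be wasted too. Moreover, the first two directions are distinct, so they must be the same as the last two in some order. Thus \(x=x^{++}+y+y^{++}\), and the map \((x,y)\mapsto(x^{++},y)\) is injective on good pairs. Their total probability is therefore at most \(\mu(D)/p^2\leq40\delta^2\). We conclude that
\[\mu(Y)^2\leq N_p(Y,Y)\leq6\delta+40\delta^2+o(1)\leq7\delta.\qedhere\]
\end{proof}

For \(z\in D\), let \(K(z)\leq n\) be the number of \(x\notin D\) with \(x^+=z\). Define
\[X=\left\{x\notin D:x^+\in D,\ |I(x^+)|\leq\delta^2K(x^+)\right\}.\]
At most \(\sum_{z\in D}|I(z)|/\delta^2\leq80\delta^22^n\) vertices lie outside \(D\cup Y\cup X\). To bound the size of \(X\), we let the value of \(p\) depend on \(K(x^+)\).

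\begin{claim}
We have \(\mu(X)^2\leq22\delta\).
\end{claim}
\begin{proof}
For \(j\geq0\), put \(p_j=2^j/(\delta n)\), and partition \(X\) into the sets
\[X_j=\left\{x\in X:1/2<\delta p_jK(x^+)\leq1\right\}.\]
If \(x\in X_j\), then \(p_j|I(x^+)|\leq\delta\). We may therefore restrict to those \(j\) with \(p_j\leq\delta/2\), and these \(p_j\) sum to at most \(\delta\). Write \(U_j=X_0\cup\dots\cup X_j\). By symmetry and monotonicity,
\[2N_{p_j}(X_j,U_j)\geq N_{p_j}(U_j,U_j)-N_{p_j}(U_{j-1},U_{j-1})\geq N_{p_j}(U_j,U_j)-N_{p_{j-1}}(U_{j-1},U_{j-1}),\]
where the subtracted terms are zero for \(j=0\). Summing over \(j\) gives
\begin{equation}\label{eq:scales}
\mu(X)^2\leq2\sum_jN_{p_j}(X_j,U_j).
\end{equation}

Now fix \(j\), take \(p=p_j\), and write \(L(x)=I(x)\cup I(x^+)\). Call a pair in \(X_j\times U_j\) \emph{good} if \(|S|\geq6\) and \(S\) avoids \(L(x)\cup\{i(y)\}\). As \(np_j\geq1/\delta\), Chebyshev's inequality gives \(\mathbb P(|S|<6)\leq4\delta\). Also \(p_j|L(x)|\leq2\delta\) for \(x\in X_j\). So the pairs in \(X_j\times U_j\) that are not good have probability at most \(6\delta\mu(X_j)+p_j\). Summed over \(j\), this is at most \(7\delta\).

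On a shortest path between a good pair, the first two steps are wasted, and have distinct directions in \(L(x)\). The last step is also wasted, so its direction \(i(y)\) is one of these two. Hence \(i(y)\) is the unique coordinate of \(L(x)\) in which \(x\) and \(y^+\) differ, and the map \((x,y)\mapsto(x,y^+)\) is injective on good pairs. Their total probability is thus at most \(\mu(U_j^+)/p_j\), where \(U_j^+=\{y^+:y\in U_j\}\).

Whether a vertex \(y\notin D\) lies in \(U_j\) depends only on \(y^+\). Therefore
\[\frac{\mu(U_j^+)}{p_j}=\frac1{2^np_j}\sum_{y\in U_j}\frac1{K(y^+)}\leq2\delta\sum_{l\leq j}2^{l-j}\mu(X_l).\]
Summed over \(j\), this is at most \(4\delta\). The claim now follows from \eqref{eq:scales}.
\end{proof}

Adding up the densities, we obtain
\[1\leq40\delta^4+\sqrt{7\delta}+\sqrt{22\delta}+80\delta^2<0.8.\]
This contradiction completes the proof of Theorem \ref{thm:foursix}.

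\section{Minimising the maximum degree}\label{sec:degree}

We now prove Theorem \ref{thm:degree}. Throughout this section, \(1\leq k\leq n^{o(1)}\).

\subsection{The lower bound}

Let \(G\) be a \(2k\)-additive spanner of maximum degree \(\Delta\leq n\), and put \(r=\lceil k\ln n\rceil\). Each vertex of weight \(r\) is reached from \(0\) by a path in \(G\) with \(r+j\) steps that increase the weight and \(j\) that decrease it, for some \(j\leq k\). A decreasing step has at most \(r+2k\) possible positions. It has at most \(r+k\) possible directions, because the weight never exceeds \(r+k\). Hence
\[\frac{(n-r)^r}{r!}\leq\binom nr\leq\sum_{j=0}^k(r+2k)^{2j}\Delta^{r+j}\leq(k+1)(3r)^{2k}n^k\Delta^r.\]
Take \(r\)th roots. By Stirling's formula, the left side becomes \((1+o(1))en/r\). Since \(n^{k/r}\leq e\) and \(r=n^{o(1)}\), the right side becomes at most \((1+o(1))e\Delta\). So \(\Delta\geq(1-o(1))n/(k\ln n)\).

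\subsection{Geodesics in a random subgraph}

Let \(R(M,p)\) be the random spanning subgraph of \(Q_M\) obtained as follows. First select each edge independently with probability \(p\). Then discard every selected edge that has an end incident to more than \(pM+(pM)^{2/3}+2\) selected edges.

\begin{claim}\label{clm:percolation}
Suppose that \(M\geq2\) and \((pM)^{1/3}\geq3\ln(2M+2)\). If \(u,v\in Q_M\) are at distance \(r\), then \(R(M,p)\) contains a geodesic from \(u\) to \(v\) with probability at least
\[\tfrac14(eM^2)^{-M\sqrt p}\min\{1,r!\,p^r\}.\]
\end{claim}
\begin{proof}
Write \(\omega(g)=g!\,p^g\). Let \(X\) and \(X'\) count the geodesics from \(u\) to \(v\) that are present before and after discarding, respectively, so that \(\mathbb EX=\omega(r)\).

Condition on a given geodesic being selected. By Chernoff's bound, each of its at most \(M+1\) vertices meets more than \(pM+(pM)^{2/3}\) other selected edges with probability at most \(\exp(-(pM)^{1/3}/3)\leq1/(2M+2)\). Hence \(\mathbb EX'\geq\omega(r)/2\).

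For the second moment, fix a geodesic \(P\) from \(u\) to \(v\). If a geodesic \(P'\) from \(u\) to \(v\) shares an edge with \(P\), then this edge has the same position in both. Let \(T\subseteq[r]\) be the set of positions at which their edges differ, and let the maximal intervals of \(T\) have lengths \(g_1,g_2,\dots\). The paths meet at both ends of each interval, so a given \(T\) arises from at most \(\prod_ig_i!\) choices of \(P'\). Thus
\[\mathbb EX^2\leq\omega(r)\sum_{T\subseteq[r]}\prod_i\omega(g_i).\]

Call an interval \emph{long} if its length exceeds \(p^{-1/2}\), and \emph{short} otherwise. There are at most \(M\sqrt p\) long intervals, so their union can be chosen in at most \(M^{2M\sqrt p}\) ways. We have \(\omega(g)\omega(g')\leq\omega(g+g')\), and the sequence \(\omega\) is log-convex. So the long intervals together contribute a factor of at most \(\max\{\omega(0),\omega(r)\}\) to the product.

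A short interval of length \(g\) contributes \(\omega(g)\leq(gp)^g\leq p^{g/2}\). Summing over all possible unions of the short intervals therefore gives at most \((1+\sqrt p)^r\leq e^{M\sqrt p}\). Altogether,
\[\mathbb EX^2\leq\omega(r)\max\{1,\omega(r)\}(eM^2)^{M\sqrt p}.\]
Since \(X'\leq X\), the Cauchy--Schwarz inequality gives \(\mathbb P(X'>0)\geq(\mathbb EX')^2/\mathbb EX^2\), which is at least the stated bound.
\end{proof}

\subsection{The columns}

A union bound over all pairs of vertices of \(Q_n\) would cost a factor of order \(n\) in the number of graphs we need, which is too much. We instead choose random graphs in a much smaller cube, and lift them.

\begin{lemma}\label{lem:columns}
Suppose that \(\frac12\ln n\leq s\leq n^{o(1)}\). There is a family of at most \(e^{(1+o(1))s}\) spanning subgraphs of \(Q_n\), each of maximum degree at most \((1+o(1))n/s\), such that every pair of vertices is joined by a geodesic of \(Q_n\) in some member of the family.
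\end{lemma}
\begin{proof}
Put \(M=\lceil s^{5/4}\rceil\) and \(t=\lceil3s\ln s\rceil\). Let \(R\) be the union of independent copies of \(R(M,1/s)\) and \(R(M,1/(s\ln s))\). Its maximum degree is always at most \((1+o(1))M/s\).

For large \(n\), Claim \ref{clm:percolation} applies to both graphs, and in both cases \(4(eM^2)^{M\sqrt p}=e^{o(s)}\). Since \(s^r/r!\leq e^s\) for every \(r\), the first graph joins any given pair by a geodesic with probability at least \(e^{-s-o(s)}\). Since \(r!\geq(r/e)^r\geq(s\ln s)^r\) for \(r\geq t\), the second joins any given pair at distance at least \(t\) by a geodesic with probability at least \(e^{-o(s)}\).

Call a triple \((u,v,v')\) of vertices of \(Q_M\) a \emph{demand} if \(v=v'\) or \(d(u,v)\geq t\). A graph \emph{serves} this demand if it contains geodesics from \(u\) to \(v\) and from \(v\) to \(v'\). By the previous paragraph and independence, \(R\) serves each demand with probability at least some \(\theta=e^{-s-o(s)}\). There are at most \(8^M\) demands, and \(8^Me^{-3M}<1\). So some family \(\mathcal R\) of at most \(\lceil3M/\theta\rceil=e^{s+o(s)}\) outcomes of \(R\) serves them all.

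Next we choose a family \(\Phi\) of maps \([n]\to[M]\), all with fibres of size at most \(\lceil n/M\rceil\), such that every set of at most \(t\) coordinates is mapped injectively by some member. Take one map with fibres of this size, and compose it with a uniformly random permutation of \([n]\). Exposing the images one at a time, we see that a given \(t\)-set is mapped injectively with probability at least
\[\prod_{j<t}\left(1-\frac{2j}M\right)\geq e^{-2t^2/M}.\]
There are at most \(n^t\) such sets, so a union bound gives a suitable family with \(|\Phi|\leq\lceil e^{2t^2/M}(t\ln n+1)\rceil=e^{o(s)}\).

For \(\phi\in\Phi\), let \(\pi_\phi:\mathbb F_2^n\to\mathbb F_2^M\) be the linear map with \(\pi_\phi(e_i)=e_{\phi(i)}\). For \(R\in\mathcal R\), let \(G(\phi,R)\) consist of the edges of \(Q_n\) that \(\pi_\phi\) maps to edges of \(R\). There are at most \(e^{s+o(s)}\) of these graphs. As \(M=o(n)\), each has maximum degree at most
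\[\lceil n/M\rceil\cdot(1+o(1))M/s=(1+o(1))n/s.\]

Finally, suppose that \(x,y\in Q_n\) differ in the set of coordinates \(S\). Choose \(\phi\in\Phi\) to be injective on a subset of \(S\) of size \(\min\{|S|,t\}\), and write \(n_a=|S\cap\phi^{-1}(a)|\) for \(a\in[M]\). Set
\[u=\pi_\phi(x),\qquad v=u+\sum_{a:\,n_a>0}e_a,\qquad v'=v+\sum_{a:\,n_a>0,\ n_a\text{ even}}e_a.\]
If \(|S|\leq t\) then \(v=v'\), and otherwise \(d(u,v)\geq t\). So this triple is a demand, and some \(R\in\mathcal R\) serves it.

The two geodesics form a walk in \(R\) from \(u\). It uses direction \(a\) once if \(n_a\) is odd, twice if \(n_a\) is even and positive, and not at all if \(n_a=0\). By going back and forth along its edges, we extend it to a walk that uses each direction \(a\) exactly \(n_a\) times. Now replace the occurrences of \(a\) by the distinct elements of \(S\cap\phi^{-1}(a)\). Starting from \(x\), the resulting sequence of directions traces a geodesic to \(y\) in \(G(\phi,R)\).
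\end{proof}

\subsection{The rows}

Fix \(0<\varepsilon<1/2\). Put \(s=(1-\varepsilon)k\ln n\) and \(m=\lfloor n/(k\ln n)^2\rfloor=n^{1-o(1)}\), and write \(Q_n=Q_{km}\times Q_{n-km}\). We label \(Q_{km}\) by \(F^k\), applying Lemma \ref{lem:label} to each of \(k\) blocks of \(m\) coordinates. Every label then appears within distance \(k\) of every vertex, and the number of labels is at least
\[(m/2)^k=e^{(1-o(1))k\ln n}.\]
For large \(n\), this exceeds the size of the family given by Lemma \ref{lem:columns} for \(Q_{n-km}\). So we may assign a member of that family to each label, using every member at least once.

We keep all edges in rows, and in each column we keep the graph assigned to its label. The maximum degree is at most \(km+(1+o(1))n/s=(1+o(1))n/s\).

To travel from \((u,w)\) to \((u',w')\), first follow a geodesic in the row to \((u',w)\). In at most \(k\) further steps, move to a column that contains a geodesic from \(w\) to \(w'\). Follow this geodesic, and return to \((u',w')\) in at most \(k\) steps. Thus we have a \(2k\)-additive spanner. As \(\varepsilon\) was arbitrary, Theorem \ref{thm:degree} follows.

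\section{Extending to Cartesian powers}\label{sec:powers}

It remains to prove Theorem \ref{thm:powers}. Let \(H\) be a fixed connected graph with \(q\geq2\) vertices. The \emph{direction} of an edge of \(H^n\) is the coordinate that it changes, and distances are given by \(d(x,y)=\sum_id_H(x_i,y_i)\).

\subsection{The construction}

We need analogues in \(H^b\) of the sets \(C_j\) and \(P_j\). For the first, we follow \cite{shaw}, and take a proper \(2\)-colouring \(c:V(H)\to\mathbb F_2\) of a spanning tree of \(H\). Label \(u\in H^b\) by \(\ell(c(u_1),\dots,c(u_b))\). Every vertex of \(H\) has a neighbour of the other colour, so every label class is dominating, and the smallest has density less than \(2/(b+1)\). For the second, identify \(V(H)\) with \(\mathbb Z_q\), and take the vertices whose coordinates have non-zero sum. This set has density at most \(1-1/q\), and contains an end of every edge.

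Now repeat the construction of Section \ref{sec:two} with these sets, replacing the ratio \(2/3\) by \(1-1/(2q)\). There are \(s=O(\ln n)\) blocks, and
\[a_j/(2q)-1<|B_j|\leq a_j\leq2a_{j-1}.\]
The recurrence in Claim \ref{clm:density} becomes
\[a_j\mu(Z_j)\leq4q+\frac{2q-2}{2q-1}\,a_{j-1}\mu(Z_{j-1}),\]
and so \(\mu(Z_j)\leq8q^2/a_j\) by induction. Each vertex lies in fewer than \(q\) edges of each direction. Hence there are \(O(q^n)\) edges of types (a) and (b) for each \(j\), and \(O(q^n)\) of type (c).

The proof of Claim \ref{clm:route} used only that \(C_j\) is dominating, that \(P_j\) meets every edge, and that distances add over the blocks. It therefore applies unchanged, and we obtain a \(2\)-additive spanner with \(O(q^n\ln n)\) edges.

\subsection{The lower bound}

\begin{claim}\label{clm:powerlower}
Every \(2\)-additive spanner \(G\) of \(H^n\) has average degree at least \((1-o(1))\ln n/(2\sqrt{q-1})\).
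\end{claim}
\begin{proof}
We may assume that the average degree is at most \(\ln n\). Here we write \(I(v)\) for the set of directions of all edges of \(G\) at \(v\).

For \(0<p<1\), choose \(x\) uniformly, and put each coordinate into a set \(S\) independently with probability \(p\). Obtain \(y\) from \(x\) by changing each coordinate in \(S\) to a uniformly random different vertex of \(H\). The pair \((x,y)\) has probability \(q^{-n}\kappa(x,y)\), where
\[\kappa(x,y)=\left(\frac p{q-1}\right)^{|S|}(1-p)^{n-|S|}.\]
Call the pair \emph{good} if \(S\) is non-empty and avoids \(I(x)\cup I(y)\). Each of \(x\) and \(y\) is uniform and independent of \(S\), so the pair is good with probability at least \(1-e^{-pn}-2p\ln n\).

Fix a shortest path in \(G\) for each good pair. At least \(d(x,y)\) of its steps have directions in \(S\), so the first and last steps are the only ones that do not. These two have the same direction \(i\), since the first change must be undone. We charge the pair to the second vertex \(z\) of the path.

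We bound the sum of \(\kappa(x,y)\) over the pairs charged to a given \(z\) in two ways. First, \(x\) is a neighbour of \(z\) in \(G\), and the second step shows that \(S\) meets \(I(z)\). So the sum is at most \(p\deg_G(z)^2\).

Secondly, \(z\) and \(y\) differ exactly in \(S\cup\{i\}\), and \(i\) is the only member of this set in \(I(y)\). Since \(x\) is obtained from \(z\) by setting coordinate \(i\) to \(y_i\), the vertices \(z\) and \(y\) determine \(x\). We have \(\kappa(x,y)\leq\frac{q-1}p\kappa(z,y)\) and \(\sum_y\kappa(z,y)=1\), so the sum is also at most \((q-1)/p\). Therefore
\[1-e^{-pn}-2p\ln n\leq q^{-n}\sum_z\min\left\{p\deg_G(z)^2,\frac{q-1}p\right\}.\]

Divide by \(p\), and integrate from \(1/n\) to \(1/\ln n\). The left side gives \(\ln n-\ln\ln n-O(1)\). For every \(a\geq0\),
\[\int_0^\infty\min\left\{a^2,\frac{q-1}{p^2}\right\}dp=2a\sqrt{q-1},\]
so the right side gives at most \(2\sqrt{q-1}\) times the average degree.
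\end{proof}

This completes the proof of Theorem \ref{thm:powers}.

\section{Further questions}

By Theorem \ref{thm:two} and Claim \ref{clm:powerlower}, the ratio \(f_2(n)/(2^n\ln n)\) lies between \(\frac14-o(1)\) and \(18\) for large \(n\). We have not tried to optimise either constant.

\begin{question}
Does \(f_2(n)/(2^n\ln n)\) converge, and if so, to what?
\end{question}

For error four, Theorem \ref{thm:foursix} and the construction of \cite{ahk} place \(f_4(n)/2^n\) between \(1+10^{-9}\) and \(3+o(1)\).

\begin{question}
Is there a constant \(c<3\) such that \(f_4(n)\leq c\,2^n\) for all large \(n\)?
\end{question}

Lastly, the spanner of Section \ref{sec:two} has vertices of degree linear in \(n\), while those of Section \ref{sec:degree} have many edges. It would be interesting to know whether the two optima can be reached together.

\begin{question}
Does \(Q_n\) have a \(2\)-additive spanner with \(O(2^n\ln n)\) edges and maximum degree \(O(n/\ln n)\)?
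\end{question}

\end{document}
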